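# Long-ranged charge correlations at the interface between media at arbitrary temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two media meet along a plane and are coupled to the electromagnetic radiation. Jancovici and Šamaj [Phys. Rev. E **80**, 031139 (2009)] showed that the correlation of the surface charge density has a classical $1/R^3$ tail, provided that the media have the same nonzero temperature and the time difference is fixed. Within fluctuational electrodynamics, we remove these restrictions. For the correlation smeared on the scale of the distance, we derive an asymptotic law whose error bound is uniform in the time and in the two temperatures $T_1,T_2\ge0$. It involves only the static permittivities or conductivities. Depending on the media and the temperatures, the tail is $R^{-3}$, $R^{-7/2}\ln R$, $R^{-4}$, $R^{-5}$ or $R^{-7}$, and all amplitudes are given. In particular, a temperature difference makes the correlations between two conductors long-ranged. At equilibrium and equal times no smearing is needed, and the conjectured dependence on $\beta\hbar c/R$ is established whenever one medium is insulating.

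## I. Introduction

Two nonmagnetic media, with dielectric functions $\epsilon_1(\omega)$ and $\epsilon_2(\omega)$, fill the half-spaces $x>0$ and $x<0$. Their temperatures, in energy units, are $T_1$ and $T_2$. A medium is either a *conductor* or an *insulator*, the latter meaning a dielectric or vacuum. The temperature of a vacuum half-space is that of the radiation arriving from infinity.

In Gaussian units, the surface charge density at the point ${\bf R}=(y,z)$ of the interface is $\sigma=[E_x(0^+)-E_x(0^-)]/4\pi$. The object of this paper is its truncated, symmetrized correlation function

$$
S(t,R)=\tfrac12\langle\sigma(t,{\bf R})\sigma(0,{\bf 0})+\sigma(0,{\bf 0})\sigma(t,{\bf R})\rangle^{\rm T}
\tag{1}
$$

at large $R$. Its Fourier transform in ${\bf R}$ is denoted by $S(t,q)$. Earlier work falls into three groups.

• **Equilibrium, without retardation.** For a classical conductor facing vacuum, $S(0,R)\sim-T/(8\pi^2R^3)$ [1]. For the quantum jellium, the amplitude depends on $\hbar$ and oscillates in time [2].

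• **Equilibrium, with retardation.** A finite speed of light $c$ restores the static classical amplitude. This was found for the jellium in [3,4] and for general media in [5]:

$$
S(t,R)\sim-\frac{C_0T}{8\pi^2R^3},\qquad
C_0=\frac1{\epsilon_1(0)}+\frac1{\epsilon_2(0)}-\frac4{\epsilon_1(0)+\epsilon_2(0)} .
\tag{2}
$$

Here $T=1/\beta>0$ and $t$ are fixed as $R\to\infty$. For two conductors $C_0=0$, and the correlations are short-ranged. Subsequent papers treated sum rules [6] and the classical spherical interface [7].

• **Unequal temperatures.** Rytov's theory [8], with sources in local equilibrium, is the standard tool for radiative heat transfer [9] and nonequilibrium Casimir forces [10]. It has also given the spatial coherence of thermal fields at a fixed frequency [11]. Non-retarded conductors at two temperatures were studied in [12], and nonequilibrium steady states often have long-ranged correlations [13]. To our knowledge, the tail of (1) has not been obtained in this setting.

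Formula (2) leaves several questions open. The ground state is excluded in [5]. It is suggested there, and left unverified, that the static correlation is governed by the ratio $\beta\hbar c/R$. The formula does not say for how long the tail persists. Nor does it say which medium's fluctuations produce the tail.

We answer these questions. The main result is the asymptotic law (26), which is uniform in $t$, $T_1$ and $T_2$ and contains (2) as a special case. At fixed time and temperatures, the tails are as follows.

| Media 1 and 2 | Temperatures | Tail | Eq. |
|---|---|---|---|
| insulator, insulator | $T_1+T_2>0$ | $R^{-3}$ | (35) |
| conductor, insulator | $T_2>0$ | $T_2R^{-3}$ | (37) |
| conductor, insulator | $T_1>T_2=0$ | $T_1R^{-7/2}\ln R$ | (40) |
| any, insulator | $T_1=T_2=0$ | $R^{-4}$ | (21) |
| conductor, conductor | $T_1\ne T_2$ | $(T_1-T_2)R^{-5}$ | (43) |
| conductor, conductor | $T_1=T_2=0$ | $R^{-7}$ | (23) |

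The amplitudes are nonzero unless the two media have the same static permittivity (insulators) or the same conductivity (conductors).

The plan is the following. Sec. II derives the correlation function for two temperatures. Sec. III collects the required properties of dielectric functions. Sec. IV treats static equilibrium correlations, pointwise in $R$. Sec. V derives the uniform time-dependent law, and Sec. VI extracts the tails for unequal temperatures. Sec. VII concludes. We put $c=1$ in the calculations and restore it in the final formulas.

## II. Correlation function for two temperatures

In fluctuational electrodynamics, ${\bf D}=\epsilon{\bf E}+4\pi{\bf P}$, where ${\bf P}$ is a random polarization. At frequency $\omega>0$ and wave vector ${\bf q}$, the symmetrized spectral density of $P_a(x)$ and $P_b(x')$ in medium $j$ is [8–10]

$$
\frac{\Theta_j(\omega)}{2\pi\omega}\,{\rm Im}\,\epsilon_j(\omega)\,\delta_{ab}\,\delta(x-x'),
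\qquad
\Theta_j(\omega)=\frac{\hbar\omega}{2}\coth\frac{\hbar\omega}{2T_j}.
\tag{3}
$$

This defines the model. We shall often use $T_j\le\Theta_j\le T_j+\hbar\omega/2$. Let

$$
\kappa_j=(q^2-\omega^2\epsilon_j)^{1/2},\qquad Z_j=\frac{\kappa_j}{\epsilon_j},\qquad Z=Z_1+Z_2,\qquad \Delta=\frac1{\epsilon_1}-\frac1{\epsilon_2},
\tag{4}
$$

with ${\rm Re}\,\kappa_j>0$. From $\kappa_j^2+|\kappa_j|^2=2\kappa_j{\rm Re}\,\kappa_j$ we get

$$
Z_j=\frac1{2\,{\rm Re}\,\kappa_j}\left(\frac{q^2+|\kappa_j|^2}{\epsilon_j}-\omega^2\right).
\tag{5}
$$

Take fields proportional to $e^{iqy-i\omega t}$. Only the polarization with magnetic field $H$ along $z$ contributes to $E_x$. With a prime for $\partial/\partial x$, Maxwell's equations give $D_x=-qH/\omega$ and

$$
-(H'/\epsilon)'+\kappa^2H/\epsilon=-4\pi\omega\,[\,i(P_y/\epsilon)'+qP_x/\epsilon\,].
$$

Multiply this equation by $u(x)$, equal to $e^{-\kappa_j|x|}$ in medium $j$, and integrate over $x$. The left side becomes $ZH(0)$. Since $E_x=(D_x-4\pi P_x)/\epsilon$, we obtain

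$$
\sigma=\frac{q\Delta}{Z}\int dx\,\frac{quP_x-iu'P_y}{\epsilon}-\frac{P_x(0^+)}{\epsilon_1}+\frac{P_x(0^-)}{\epsilon_2}.
\tag{6}
$$

We average $|\sigma|^2$ with (3). The squares of the last two terms do not depend on $q$. They are supported at $R=0$ and are dropped, as in [3,5]. The square of the first term is simplified by the imaginary part of (5). The result is

$$
S(t,q)=\frac2\pi\sum_{j=1,2}\int_0^\infty\frac{d\omega}{\omega}\,\Theta_j(\omega)\cos(\omega t)\,A_j(\omega,q),
\tag{7}
$$

where $A_j=B_j+X_j$ and

$$
B_j=-\frac{q^2|\Delta|^2}{4\pi}\frac{{\rm Im}\,Z_j}{|Z|^2},\qquad
X_j=\pm\frac{q^2}{2\pi}\,{\rm Im}\frac1{\epsilon_j}\;{\rm Re}\frac\Delta Z .
\tag{8}
$$

Upper and lower signs refer to $j=1$ and $j=2$. Vacuum is the limit $\epsilon\to1+i0$.

As a check, the relation $\Delta=\Delta^*+2i\,{\rm Im}\,\Delta$ gives

$$
A_1+A_2={\rm Im}\,\chi,\qquad \chi(\omega,q)=\frac{q^2\Delta^2}{4\pi Z}.
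\tag{9}
$$

For $T_1=T_2$, Eq. (7) therefore reduces to the equilibrium formula of [3,5].

## III. Properties of dielectric functions

### A. Assumptions

We use the standard properties of absorbing media [14], as does Ref. [5]. The function $\epsilon(\omega)$ is analytic in the upper half-plane, where ${\rm Im}(\omega\epsilon)>0$ and $\epsilon(-\omega^*)=\epsilon^*(\omega)$. It is continuous up to the real axis, except possibly at $\omega=0$. It satisfies ${\rm Im}\,\epsilon>0$ for $\omega>0$, $\epsilon(i\xi)\ge1$ for $\xi>0$, and $\epsilon-1=O(|\omega|^{-2})$ at infinity. As $\omega\to0$,

$$
\epsilon=n^2+O(\omega)\quad\text{(insulator)},\qquad
1/\epsilon=-ir\omega+O(\omega^2)\quad\text{(conductor)}.
\tag{10}
$$

Thus $n$ is the static refractive index, and $1/(4\pi r)$ is the conductivity, with $r>0$. One of the two media may instead be vacuum, with $n=1$.

The functions $\epsilon_j$ are held fixed when the temperatures vary. The symbol $\lesssim$ denotes an inequality up to a constant factor. This factor never depends on the frequency, the wave number, the distance, the time or the temperatures.

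### B. Lower bound on $Z$

For ${\rm Im}\,\omega>0$, the condition ${\rm Im}(\omega\epsilon_j)>0$ prevents $\omega^2\epsilon_j$ from being real and nonnegative, so $\kappa_j$ is analytic. By (5), ${\rm Im}(Z_j/\omega)<0$. Hence $Z$ has no zero in the upper half-plane.

For real $\omega>0$ and all $q\ge0$, we claim that

$$
{\rm Im}\,Z_j\le0,\qquad |Z_1|+|Z_2|\lesssim|Z| .
\tag{11}
$$

The first inequality follows from (5). For the second, note that $-\pi/2\le\arg\kappa_j\le0$. At large $\omega$, and at small $\omega$ for an insulator, $\epsilon_j$ is close to a positive number, so $\arg Z_j\ge-\pi/2-o(1)$. At small $\omega$ for a conductor, $\arg\epsilon_j=\pi/2+o(1)$ and $\arg\kappa_j\ge-\pi/4-o(1)$. At both ends of the spectrum, $Z_1$ and $Z_2$ therefore lie in the sector $-4\pi/5\le\arg Z_j\le0$. Its opening is less than $\pi$, which gives (11) there.

On the remaining compact interval of frequencies, one medium has ${\rm Im}\,\epsilon_j$ bounded below. For that medium, (5) gives $|Z|\ge-{\rm Im}\,Z_j\gtrsim|\kappa_j|\gtrsim1+q$. Since $|Z_1|+|Z_2|\lesssim1+q$ on this interval, the claim follows.

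### C. Representation by an effective index

The next identity is a form of van der Pol's representation of the Sommerfeld integral [15]. For $\omega=i\xi$, put $a=1/\epsilon_1(i\xi)$ and $b=1/\epsilon_2(i\xi)$. Define

$$
C(\xi)=\frac{(a-b)^2}{a+b},\qquad \nu^2(w)=\frac{1+ab/w^2}{a+b},
\tag{12}
$$

and let $\langle\cdots\rangle_\xi$ be the uniform average over $w$ between $a$ and $b$. The index $\nu$ runs monotonically from $\sqrt{\epsilon_1}$ to $\sqrt{\epsilon_2}$, so $\nu\ge1$. The identity reads

$$
\chi(i\xi,q)=\frac{q^2C(\xi)}{4\pi}\left\langle(q^2+\nu^2\xi^2)^{-1/2}\right\rangle_\xi .
\tag{13}
$$

To prove it, let $G=q^2+\xi^2/(a+b)$. The function $w(q^2+\nu^2\xi^2)^{1/2}$ has $w$-derivative $G(q^2+\nu^2\xi^2)^{-1/2}$, and it equals $Z_1$ at $w=a$ and $Z_2$ at $w=b$. The average in (13) is thus $(Z_2-Z_1)/[(b-a)G]$. This equals $(a+b)/Z$, because $Z_2^2-Z_1^2=(b^2-a^2)G$.

Two low-frequency limits will be needed. If there is an insulator, $C(\xi)\to C_0$, and the average tends to $\langle\cdots\rangle_0$, computed with the static values of $a$ and $b$. When medium 1 is a conductor, $a=0$ and this limit has simply $\nu=n_2$.

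For two conductors, put $w=\xi\rho$. Then $C(\xi)/\xi\to\tau$ and $\xi\nu^2\to c^2/D$, where

$$
\tau=\frac{(r_1-r_2)^2}{r_1+r_2},\qquad D=\frac{c^2(r_1+r_2)\rho^2}{\rho^2+r_1r_2}.
\tag{14}
$$

The uniform average over $\rho$ between $r_1$ and $r_2$ is denoted by $\langle\cdots\rangle_\rho$. The quantity $D$ interpolates between the magnetic diffusion constants $c^2r_1$ and $c^2r_2$.

## IV. Static correlations at equilibrium

Let $T_1=T_2=T$ and $t=0$. For $q>0$, the function $\chi$ is analytic in the upper half-plane and continuous on its closure. It is $\chi(0,q)+O(\omega)$ at the origin and $O(|\omega|^{-5})$ at infinity. Therefore

$$
\chi(i\xi,q)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\,{\rm Im}\,\chi(\omega,q)}{\omega^2+\xi^2}.
$$

We insert in (7) the expansion $\Theta=T\sum_{m\in\mathbb Z}\omega^2/(\omega^2+\xi_m^2)$, where $\xi_m=2\pi|m|T/\hbar$. This gives the Matsubara series of [5],

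$$
S(0,q)=T\sum_{m\in\mathbb Z}\chi(i\xi_m,q).
\tag{15}
$$

At $T=0$, the operation $T\sum_m$ is replaced by $(\hbar/\pi)\int_0^\infty d\xi$.

The terms of (15) are bounded by $qC(\xi_m)/4\pi$, and $C(\xi)=O(\xi^{-4})$. They can therefore be transformed to real space one by one. The transform of $(q^2+\nu^2\xi^2)^{-1/2}$ is $e^{-\nu\xi R}/(2\pi R)$, and $q^2$ becomes $-\nabla^2$, with $\nabla^2$ the Laplacian in the plane. By (13), for every $R>0$,

$$
S(0,R)=-\frac{T}{8\pi^2R^3}\sum_{m\in\mathbb Z}C(\xi_m)\,\langle Y(\nu\xi_mR/c)\rangle_{\xi_m},
\qquad Y(v)=(1+v+v^2)e^{-v}.
\tag{16}
$$

This formula is exact in the model. It shows that $S(0,R)\le0$ at all distances and temperatures.

### A. At least one insulator

Consider

$$
\psi(\xi)=\sup_{v>0}\;e^{v/2}\,\big|C(\xi)\langle Y(\nu v)\rangle_\xi-C_0\langle Y(\nu v)\rangle_0\big| .
\tag{17}
$$

This function is bounded, because $\nu\ge1$ and $C\le1$. It also tends to zero with $\xi$. Indeed, write $w=(1-\theta)a+\theta b$. For each $0<\theta<1$, the index $\nu$ converges to its static value, so $e^{v/2}Y(\nu v)$ converges uniformly in $v$. Bounded convergence in $\theta$ then applies.

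Now replace $C(\xi_m)$ and $\langle\cdots\rangle_{\xi_m}$ in (16) by their static limits. The term $m=0$ is unchanged. Since $T\sum_{m\ge1}e^{-\xi_mR/4}\le2\hbar/(\pi R)$, the error is at most

$$
\frac{T}{4\pi^2R^3}\sum_{m\ge1}\psi(\xi_m)e^{-\xi_mR/2}
\le\frac{\hbar}{2\pi^3R^4}\,\sup_{\xi>0}\psi(\xi)e^{-\xi R/4}.
\tag{18}
$$

The supremum does not depend on $T$ and vanishes as $R\to\infty$. The remaining series is summed by differentiating $\sum_me^{-2|m|v}=\coth v$. We find, *uniformly in $T\ge0$*,

$$
S(0,R)=-\frac{C_0T}{8\pi^2R^3}\left\langle\Phi\!\left(\frac{\pi\nu R}{\beta\hbar c}\right)\right\rangle_0+o\!\left(\frac{\hbar c}{R^4}\right),
\tag{19}
$$

$$
\Phi(v)=\coth v+\frac{v}{\sinh^2v}+\frac{2v^2\cosh v}{\sinh^3v}.
\tag{20}
$$

Since $\Phi(v)\ge1/v$, the relative error also vanishes uniformly when $C_0>0$. For given static permittivities, $\beta R^3S$ is thus asymptotically a function of $\beta\hbar c/R$ alone, as was suggested in [5].

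For $v\to\infty$ we have $\Phi\to1$, and (2) is recovered. For $v\to0$ we have $\Phi\sim4/v$. The average $\langle1/\nu\rangle_0$ follows on dividing (13) by $q^2$ and setting $q=0$. In the ground state, therefore,

$$
S(0,R)\sim-\frac{\hbar c}{2\pi^3R^4}\left(\frac1{n_1}-\frac1{n_2}\right)^2\left(\frac1{n_1}+\frac1{n_2}\right),
\tag{21}
$$

with $1/n=0$ for a conductor.

The ideal mirror provides a check. The free vacuum correlation of $E_x$ at lateral distance $R$ is $-4\hbar c/(\pi R^4)$. Doubling it for the image and dividing by $(4\pi)^2$ gives $-\hbar c/(2\pi^3R^4)$, in agreement with (21).

### B. Two conductors

Here $C(\xi)\lesssim\xi$ and $\nu\xi\gtrsim\sqrt\xi$ for all $\xi$. We put $\xi=s/R^2$ in (16) and let $R\to\infty$ with $TR^2$ fixed. Dominated convergence gives

$$
S(0,R)\sim-\frac{T\tau}{8\pi^2R^3}\sum_{m\in\mathbb Z}\xi_m\left\langle Y\big(R\sqrt{\xi_m/D}\,\big)\right\rangle_\rho .
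\tag{22}
$$

The crossover variable is now $\beta\hbar D/R^2$, so the suggestion of [5] does not extend to this case. Using $\int_0^\infty v^3Y(v)\,dv=150$, we obtain in the ground state

$$
S(0,R)\sim-\frac{75\,\hbar\tau\langle D^2\rangle_\rho}{2\pi^3R^7}.
\tag{23}
$$

## V. Time-dependent correlations

The limiting correlation is singular on light cones, so a statement valid for all times calls for smearing. Let $\varphi({\bf R})$ be any smooth radial function of compact support which vanishes near the origin. We probe distances of order $L$ by

$$
\bar S(t,L)=\int d^2R\,\varphi({\bf R})S(t,LR)=\frac1{2\pi}\int_0^\infty q\,dq\,\hat\varphi(Lq)S(t,q).
\tag{24}
$$

A bar denotes the same operation on any function of $q$. The transform $\hat\varphi$ decays faster than any power. Polynomials in $q^2$ are annihilated by (24), because $\varphi$ vanishes near the origin.

We define an exponent $\alpha$, a frequency $\Omega_L$ and limiting densities $A_j^0$ as follows.

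• **At least one insulator:** $\alpha=1$ and $\Omega_L=c/L$. The density $A_j^0$ is $B_j$, evaluated with $\epsilon_i=n_i^2+i0$ for an insulator and $Z_i=1/\epsilon_i=0$ for a conductor.

• **Two conductors:** $\alpha=2$ and $\Omega_L=c^2(r_1+r_2)/L^2$. The density $A_j^0$ is $B_j+X_j$, evaluated with $1/\epsilon_i=-ir_i\omega$.

In both cases $A_j^0(s/L^\alpha,p/L)=L^{1-2\alpha}A_j^0(s,p)$. The limiting correlation is

$$
\bar S^0(t,L)=\frac2\pi\sum_j\int_0^\infty\frac{d\omega}\omega\,\Theta_j(\omega)\cos(\omega t)\,\bar A_j^0(\omega,L).
\tag{25}
$$

**Main result.** *For any two media as in Sec. III A and any such $\varphi$, there is a function $e(L)$, tending to zero as $L\to\infty$, such that*

$$
\big|\bar S(t,L)-\bar S^0(t,L)\big|\le e(L)\,\frac{T_1+T_2+\hbar\Omega_L}{L^{2\alpha+1}}
\tag{26}
$$

*for all real $t$ and all $T_1,T_2\ge0$.*

For $T_1\ne T_2$ the integrand of (7) contains $|Z|^{-2}$, so the contour method of [5] is not available. We work at real frequencies and use analyticity in $q$.

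### A. Bounds on the spectral densities

Let

$$
k=\omega\min_j|\epsilon_j|^{1/2},\qquad
\mu=|\Delta|\left(|\Delta|+\Big|{\rm Im}\frac1{\epsilon_1}\Big|+\Big|{\rm Im}\frac1{\epsilon_2}\Big|\right)\min_j|\epsilon_j| .
$$

By (11), $|{\rm Im}\,Z_j|\le|Z|$ and $|Z|\gtrsim|q^2-k^2|^{1/2}/\min_j|\epsilon_j|$. Hence

$$
|B_j|+|X_j|\lesssim\frac{\mu\,q^2}{|q^2-k^2|^{1/2}} .
\tag{27}
$$

We first show that, for every $N$, with a constant depending on $N$,

$$
|\bar B_j|+|\bar X_j|\lesssim\mu\,L^{-3}(1+Lk)^{-N}.
\tag{28}
$$

For $Lk\le1$, this follows by integrating (27).

For $Lk\ge1$, write $Z_j(q)=Z_j(0)(1-q^2/\omega^2\epsilon_j)^{1/2}$. This is analytic in the complex disc $|q|\le2\eta k$ for small $\eta$. By (11) at $q=0$, we can choose $\eta$ independently of $\omega$ so that $|Z(q)|\ge|Z(0)|/2$ in the disc. The complex conjugates in (8) are continued as $[Z_j(q^*)]^*$. Then $B_j$ and $X_j$ are even analytic functions in the disc, of modulus $\lesssim\mu k$.

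We subtract their Taylor polynomials of degree less than $2M$, which does not affect the smearing. By Cauchy's estimates, the remainder for $q\le\eta k$ and the polynomial for $q\ge\eta k$ are both $\lesssim\mu k(q/k)^{2M}$. Together they contribute $\lesssim\mu L^{-3}(Lk)^{1-2M}$. By (27), the functions themselves contribute, from the region $q\ge\eta k$, at most a constant times

$$
\mu L^{-3}\int_{\eta Lk}^\infty\frac{p^3|\hat\varphi(p)|\,dp}{|p^2-(Lk)^2|^{1/2}} .
$$

This integral decays faster than any power of $Lk$. As $M$ is arbitrary, (28) is proved.

For two conductors, $\mu\lesssim\omega$ and $k\gtrsim\sqrt\omega$ at all frequencies, and (28) is sufficient.

If there is an insulator, $\mu\lesssim1$ and $k$ is comparable to $\omega$. We then need a better bound for $\omega\le1/L$, with $L$ large. Let $K$ be a large constant. By (27), the region $q\le K\omega$ contributes $\lesssim\omega^3$ to $\bar A_j$. In the region $q\ge K\omega$ we have $|Z|\gtrsim q$ and $|{\rm Im}(1/\epsilon_j)|\lesssim\omega$. There, (5) gives $|{\rm Im}\,Z_j|\lesssim\omega q$ for an insulator, while $|Z_j|\lesssim\omega(q+\sqrt\omega)$ for a conductor. Thus $|A_j|\lesssim\omega(q+\sqrt\omega)$ in this region, and altogether $|\bar A_j|\lesssim\omega L^{-2}$.

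For every pair of media we conclude that

$$
L^{2\alpha+1}\,|\bar A_j(s/L^\alpha,L)|\lesssim s\,(1+s)^{-N}\qquad\text{for every }N.
\tag{29}
$$

The low-frequency estimates above used only absolute values, and $\mu=O(\omega^{-4})$ at high frequency. Hence the integrals over $\omega$ and $q$ in (7) and (24) may be interchanged.

### B. Derivation of the uniform law

Fix $s>0$. By (8) and (10),

$$
L^{2\alpha-1}A_j(s/L^\alpha,p/L)\to A_j^0(s,p)
$$

for all but finitely many $p$. By (27), the left side is at most an $s$-dependent constant times $p^2|p^2-(Lk)^2|^{-1/2}$, where $Lk$ stays bounded. These majorants are uniformly integrable with the weight $p|\hat\varphi(p)|$. Vitali's convergence theorem therefore gives $L^{2\alpha+1}\bar A_j(s/L^\alpha,L)\to\bar A_j^0(s,1)$.

The limit also obeys (29). By dominated convergence,

$$
\int_0^\infty ds\,\frac{1+s}{s}\,\Big|L^{2\alpha+1}\bar A_j(s/L^\alpha,L)-\bar A_j^0(s,1)\Big|\to0 .
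\tag{30}
$$

This integral contains neither the time nor the temperatures. These enter (7) and (25) only through the factor $\Theta_j\cos\omega t$, whose modulus is at most $T_j+\hbar s/(2L^\alpha)$. This proves (26).

### C. Explicit forms at equilibrium

Let $T_1=T_2=T$. If there is an insulator, we continue (13), with static $a$ and $b$, to real frequencies. In real space,

$$
A_1^0+A_2^0=-\frac{C_0}{8\pi^2}\nabla^2\frac{\langle\sin\nu\omega R\rangle_0}{R}.
$$

We use the distributional transform $\int_0^\infty\coth(\hbar\omega/2T)\sin(\omega v)\,d\omega=(\pi T/\hbar)\coth(\pi Tv/\hbar)$. It shows that (25) is the smearing of

$$
S^0(t,R)=-\frac{C_0T}{16\pi^2}\nabla^2\left[\frac1R\sum_\pm\left\langle\coth\frac{\pi(\nu R\pm ct)}{\beta\hbar c}\right\rangle_0\right],
\tag{31}
$$

with principal values at the poles. For $\nu=1$ this is the familiar blackbody correlation [16], including its zero-point part, in front of a mirror. A general interface acts as a superposition of mirrors immersed in media of index $\nu$. At $t=0$, Eq. (31) reproduces (19).

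At fixed $T>0$, replacing $\Theta$ by $T$ in (25) costs $O(L^{-4})$, uniformly in $t$. Up to $o(L^{-3})$, the smeared correlation is then that of

$$
-\frac{C_0T}{8\pi^2}\nabla^2\frac{\langle\vartheta(\nu R-c|t|)\rangle_0}{R},
\tag{32}
$$

where $\vartheta$ is the step function. Let $n_-$ and $n_+$ be the smallest and largest index among the insulators present. The law (2) holds throughout the region $c|t|<n_-R$. In the region $c|t|>n_+R$, the $R^{-3}$ tail has disappeared.

For two conductors, (13) and (14) give

$$
A_1^0+A_2^0=-\frac{\omega\tau q^2}{4\pi}\,{\rm Re}\left\langle(q^2-i\omega/D)^{-1/2}\right\rangle_\rho .
$$

Here $(q^2-i\omega/D)^{-1/2}=\int_0^\infty dt\,e^{i\omega t}(D/\pi t)^{1/2}e^{-Dq^2t}$. At fixed $T>0$ we again replace $\Theta$ by $T$ and invert the cosine transform. Up to $o(L^{-5})$, the smeared correlation is that of

$$
\frac{T\tau}{16\pi^{5/2}|t|^{3/2}}\nabla^2\left\langle D^{-1/2}e^{-R^2/4D|t|}\right\rangle_\rho .
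\tag{33}
$$

The short range found in [5] for two conductors is therefore not uniform in time. Magnetic diffusion produces correlations of order $R^{-5}$ when $|t|$ is of order $R^2/D$.

## VI. Tails for unequal temperatures

We now fix $t$, $T_1$ and $T_2$. The sign $\simeq$ means equality of the leading terms after the smearing (24). By (26) and (29), the term of order $L^{-2\alpha-1}$ is obtained on replacing $\Theta_j\cos\omega t$ by $T_j$ in (25). If $T_1=T_2=0$, the same bounds allow us to replace $\cos\omega t$ by 1, so (21) and (23) hold in this sense at every fixed $t$.

We shall use the two-dimensional Fourier correspondence

$$
q^\lambda\;\longleftrightarrow\;\frac{2^\lambda\,\Gamma(1+\lambda/2)}{\pi\,\Gamma(-\lambda/2)}\,\frac1{R^{\lambda+2}}\qquad(R>0).
\tag{34}
$$

The coefficient is $-1/2\pi$ for $\lambda=1$ and $9/2\pi$ for $\lambda=3$.

### A. At least one insulator

The densities $A_j^0$ are nonnegative and homogeneous, so $(2/\pi)\int_0^\infty A_j^0\,d\omega/\omega=qC_j/4\pi$ with constants $C_j\ge0$. By (13), the sum of the two integrals is

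$$
\frac{q^2C_0}{2\pi^2}\left\langle\int_{q/\nu}^\infty\frac{d\omega}{\omega\sqrt{\nu^2\omega^2-q^2}}\right\rangle_0=\frac{qC_0}{4\pi}.
$$

Consequently,

$$
S(t,R)\simeq-\frac{C_1T_1+C_2T_2}{8\pi^2R^3},\qquad C_1+C_2=C_0 .
\tag{35}
$$

For two insulators with $n_1>n_2$, the substitution $v=q/\omega$ gives

$$
C_2=\frac2\pi\left(\frac1{n_1^2}-\frac1{n_2^2}\right)^2\int_0^{n_2}\frac{\zeta_2\,dv}{(\zeta_1+\zeta_2)^2},
\qquad\zeta_j=\frac{\sqrt{n_j^2-v^2}}{n_j^2},
\tag{36}
$$

and both weights are positive. Thus the independence of the amplitude from $\hbar$, $c$ and $t$ survives out of equilibrium.

If medium 1 is a conductor, then $A_1^0=0$, and

$$
S(t,R)\simeq-\frac{T_2}{8\pi^2n_2^2R^3}.
\tag{37}
$$

The temperature of the conductor has dropped out. This extends the observation of [4] that the equilibrium tail of the jellium comes from the fields in the vacuum.

The non-retarded theory behaves in the opposite way. For a conductor facing vacuum, setting $\kappa_j=q$ in (8) gives $A_2=0$, so its classical static tail is $-T_1/(8\pi^2R^3)$. The retarded and the classical Coulomb amplitudes are produced by different sources, and they agree only when $T_1=T_2$.

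### B. Hot conductor and cold insulator

Let medium 1 be a conductor with $r_1=r$, and medium 2 an insulator with $n_2=n$. Take $T_1>T_2=0$, so that (37) vanishes.

By (29), the zero-point terms and the difference $\cos\omega t-1$ contribute $O(L^{-4})$. The same is true of $X_1$, because (28) holds for it with $\mu$ replaced by $\omega$. Frequencies above a small fixed $\omega_0$ contribute less than any power of $1/L$. Hence

$$
\bar S=\frac{2T_1}{\pi}\int_0^{\omega_0}\frac{d\omega}{\omega}\,\bar B_1+O(L^{-4}).
$$

For $\omega<\omega_0$, $|Z_1|$ is comparable to $\omega(q+\sqrt\omega)$. Then (11) gives

$$
0\le B_1\lesssim\frac{q^2\omega(q+\sqrt\omega)}{\omega^3+|q^2-k^2|}.
\tag{38}
$$

Put $\omega=s/L$, and consider three regions of $q$.

- For $q\ge2k$, the contribution to $\bar B_1$ is $\lesssim(sL^{-4}+s^{3/2}L^{-7/2})(1+s)^{-N}$.
- For $\eta k\le q\le2k$, it is $\lesssim\omega^{7/2}\ln(1/\omega)\,(1+s)^{-N}$.
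- For $q\le\eta k$, it is $\lesssim\omega^{7/2}$, which suffices when $s\le1$. When $s\ge1$, we make the Taylor subtraction of Sec. V A. Since $|B_1|\lesssim\omega^{3/2}$ in the disc, the remainder and the polynomial contribute $\lesssim L^{-7/2}s^{-N}$.

It follows that $L^{7/2}|\bar B_1|/\ln L\lesssim s(1+s)^{-N}$ for every $N$. We may therefore take the limit at fixed $s$.

Choose a large $\Lambda$, and consider the zone $\Lambda\omega^3<|q^2-k^2|<k^2/\Lambda$ near the light line. By (38), its complement contributes $O(L^{-7/2})$, without a logarithm. Inside the zone, $\kappa_2^2=q^2-k^2+O(\omega^3)$ and $Z_1=O(\omega^{3/2})$. Up to relative errors $O(\Lambda^{-1/2})+o(1)$, we then have

$$
|Z|^2=\frac{|q^2-k^2|}{n^4},\qquad|\Delta|^2=\frac1{n^4},\qquad-{\rm Im}\,Z_1=\sqrt{\frac r2}\,\omega^{3/2},\qquad q=n\omega .
$$

The integral of $q\,dq/|q^2-k^2|$ over the zone is $\ln L+O(1)$. Letting first $L$ and then $\Lambda$ tend to infinity, we get

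$$
\frac{L^{7/2}}{\ln L}\,\bar B_1(s/L,L)\to\frac{n^2}{8\pi^2}\sqrt{\frac r2}\;s^{7/2}\hat\varphi(ns).
\tag{39}
$$

After integration over $s$, the leading term of $\bar S$ is the smearing of $(T_1/2\pi^2)(r/2n^3)^{1/2}q^{3/2}\ln L$. Equation (34) with $\lambda=3/2$ yields

$$
S(t,R)\simeq-\frac{9\,\Gamma(3/4)}{16\pi^3\,\Gamma(1/4)}\,T_1\sqrt{\frac{cr}{n^3}}\;\frac{\ln(R/cr)}{R^{7/2}} .
\tag{40}
$$

This tail is carried by waves travelling almost parallel to the surface. It dominates the zero-point tail (21).

### C. Two conductors

In the limiting densities, $\Delta=-i\omega(r_1-r_2)$ and $Z_j=-i\omega W_j$, where $W_j=\sqrt{r_j}\,(r_jq^2-i\omega)^{1/2}$. Let $W=W_1+W_2$ and

$$
J(\omega,q)=\frac{\sqrt{r_1r_2}}{\sqrt{r_1}+\sqrt{r_2}}\;\frac{{\rm Re}\big[(r_1q^2-i\omega)^{1/2}-(r_2q^2-i\omega)^{1/2}\big]}{|W|^2}.
\tag{41}
$$

Direct substitution shows that

$$
\frac{{\rm Re}\,W_j}{|W|^2}=\frac{\sqrt{r_j}}{\sqrt{r_1}+\sqrt{r_2}}\,{\rm Re}\frac1W\pm J .
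$$

Moreover, $X_j$ is a constant multiple of $\omega q^2\,{\rm Re}(1/W)$. Equation (8) therefore takes the form

$$
\frac{A_j^0}{\omega}=\frac{q^2}{4\pi}\left[\pm(r_1-r_2)^2J+d_j\,{\rm Re}\frac1W\right]
\tag{42}
$$

with real constants $d_j$.

The last term does not contribute. Under the smearing, $1/W(\omega,q)$ may be replaced by $1/W(\omega,q)-1/W(\omega,0)$. This difference is analytic in the first quadrant of $\omega$. It is $O(|\omega|^{-1/2})$ at the origin and $O(|\omega|^{-3/2})$ at infinity. By homogeneity, the integral of its modulus over $\omega$ is proportional to $q$, so we may integrate over $\omega$ first. We rotate the path to the imaginary axis, where the difference is real. The integral is then purely imaginary, and its real part vanishes.

Again by homogeneity, $\int_0^\infty J\,d\omega=q\mathcal J$, and this integral converges absolutely. The leading part of $S(t,q)$ is thus $(T_1-T_2)(r_1-r_2)^2\mathcal Jq^3/2\pi^2$. By (34),

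$$
S(t,R)\simeq\frac{9c^2(r_1-r_2)^2\,\mathcal J}{4\pi^3}\,\frac{T_1-T_2}{R^5},\qquad
\mathcal J=\int_0^\infty J(s,1)\,ds .
\tag{43}
$$

The number $\mathcal J$ depends only on $r_1/r_2$. The function

$$
{\rm Re}\,(r-is)^{1/2}=\left[\tfrac12\big(\sqrt{r^2+s^2}+r\big)\right]^{1/2}
$$

increases strictly with $r$, so $\mathcal J$ has the sign of $r_1-r_2$. Any temperature difference between conductors of different conductivities therefore produces an algebraic tail. The tail is positive when the poorer conductor is the hotter one.

### D. Temperature profiles

Equations (35) and (43) do not require a temperature jump at the interface. Let an absorbing medium $j$ have a bounded local temperature $T(x)$, which has a limit at the interface and tends to $T_j$ as $|x|\to\infty$.

By (6), the factor multiplying $X_j$ in (7) becomes the value of $\Theta$ at $T(0^\pm)$. The factor multiplying $B_j$ becomes the average of $\Theta$ over the depth, with weight $\gamma e^{-\gamma|x|}$, where $\gamma=2\,{\rm Re}\,\kappa_j$.

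The product ${\rm Re}\,\kappa_j\,{\rm Im}\,\kappa_j$ does not depend on $q$, and at $q=0$ one of its factors is at least $|\kappa_j|/\sqrt2$ in modulus. For small $\eta$, the continuation of $\gamma$ to the disc of Sec. V A therefore obeys $|\gamma(q)-\gamma(0)|\le\gamma(0)/2$. The depth average is analytic there and bounded by $3\sup_x\Theta$, so the estimates of Sec. V A still apply.

In the scaling limit $\gamma\to0$, and the depth average tends to $T_j$. The terms $X_j$ either vanish in this limit or are multiples of ${\rm Re}(1/W)$, which does not contribute. Hence (35) and (43) hold with $T_1$ and $T_2$ the temperatures far from the interface.

## VII. Conclusion

The classical law (2) is the equal-temperature, fixed-time, $T>0$ case of the uniform law (26). When one medium is insulating, correlations at distance $R$ come from frequencies of order $c/R$. At large $R$ these frequencies lie far below both $T/\hbar$ and $1/|t|$, which explains why the tail is classical and static. Equations (19) and (31) describe what happens when either condition fails. For two conductors the relevant frequencies are of order $D/R^2$. Their short-ranged behavior is lost at zero temperature, at diffusive times, and under a temperature difference.

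The results rest on local macroscopic electrodynamics with sources in local equilibrium, and the undamped jellium is not covered. The media are semi-infinite. For unequal temperatures, this means that a sample must be thicker than its absorption length at the relevant frequencies. The static equilibrium formulas hold pointwise in $R$, whereas the others have been established after smearing.

Pointwise behavior near the light cones, where dispersion matters, is not determined here. Curved interfaces at unequal temperatures and a microscopic derivation also remain open.
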